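\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\BRev}{\mathrm{BRev}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title{The price of being intermediary-proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ items to $n$ buyers, who are partitioned among surplus-maximizing intermediaries in a way that she cannot observe. Aggarwal, Bhawalkar, Guruganesh and Perlroth showed that for i.i.d.\ $\lambda$-regular values with $\lambda<1$, one mechanism is within a constant factor of the optimal revenue for every partition. They asked how far this extends. We determine the best possible factor market by market, up to universal constants.

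Let $\rho$ be the ratio between the optimal revenue under the seller's favorite partition and the optimal revenue without intermediaries. We first prove that in \emph{every} market with independent buyers and monotone valuations, every intermediary-proof mechanism loses a factor $\Omega(\rho)$ on some partition. This covers randomized and Bayesian mechanisms, including those that ask intermediaries whom they represent.

We then show that posted tariffs lose only $O(\rho)$, with no regularity assumption. This holds for i.i.d.\ unit-demand buyers with separable or independent item values. If the seller controls which buyer uses each item, it also holds for non-identical buyers and for XOS valuations over independent items. In all these settings the worst-case factor is $\Theta(\log k)$. That loss already occurs for identical items and i.i.d.\ regular values, which answers the question for regular distributions in the negative.
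\end{abstract}

\section{Introduction}

An agency that bids for a thousand advertisers is a more predictable customer than any one of them. A seller who knows that she faces such an agency can charge for its clients' average value. When values are heavy-tailed, this is far more than she could collect from the advertisers one at a time. But a seller rarely knows who represents whom, and an agency can present its clients to her in whatever grouping it likes.

Aggarwal, Bhawalkar, Guruganesh and Perlroth~\cite{ABGP} call the partition of buyers among intermediaries the \emph{demand structure}. They ask for a mechanism that
\begin{enumerate}
\item is chosen without knowledge of the demand structure, and
\item earns, under every demand structure, a constant fraction of what an informed seller could earn.
\end{enumerate}
They construct one for i.i.d.\ unit-demand buyers with separable $\lambda$-regular values, where posted prices capture a constant fraction of the welfare. They leave open regular distributions, non-identical buyers and non-separable values. For regular distributions they show that item prices fail. They also note that a coin flip between item prices and a bundle price handles both extreme demand structures. This leaves room for a richer mechanism, with quantity discounts or lotteries, that handles all of them.

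We show that no such mechanism exists. More generally, we identify the one parameter of a market that determines how much robustness costs.

\subsection{Model and main results}

Buyers have independent valuations over bundles, and each intermediary maximizes its clients' total value less its payment. The seller may ask the intermediaries for their client lists, but cannot verify the answers. A mechanism is \emph{intermediary-proof} if, under every demand structure, no intermediary gains in expectation by misreporting values or by posing as several smaller intermediaries. Items are \emph{pooled} if an intermediary can redistribute them among its clients, as in~\cite{ABGP}. They are \emph{earmarked} if the seller controls who uses each item, as a platform does when it displays a particular advertiser's ad.

Let $\Rev(\pi)$ be the optimal revenue of a seller who knows the demand structure $\pi$. Let $R$ be the optimal revenue when every buyer bids directly, and put
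\[
\rho=\max_\pi \Rev(\pi)/R .
\]
This number is easy to estimate: $\rho=\Theta(1+\BRev/R)$, where $\BRev$ is the revenue from selling the grand bundle to one intermediary that represents everybody (Proposition~\ref{prop:rho}).

Our main result (Theorem~\ref{thm:lower}) holds in every market, with either kind of item. There is a distribution over demand structures under which an informed seller earns $\Omega(\rho R)$, while every intermediary-proof mechanism earns $O(R)$.

Our second result (Theorem~\ref{thm:upper}) gives a posted tariff that earns $\Omega(R)$ under every demand structure. With earmarked items it covers non-identical buyers who are unit-demand with separable values, or XOS over independent items. With pooled items it covers i.i.d.\ unit-demand buyers with separable or independent item values. In each of these markets, therefore,
\[
\text{the best approximation factor of an intermediary-proof mechanism is }\Theta(\rho),
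\]
with universal constants. We always have $\rho=O(\log k)$, and this is attained by an i.i.d.\ regular distribution.

Finally, pooled items and non-identical buyers together create a second obstacle. In that case a factor $\Omega(\log k/\log\log k)$ can be unavoidable even when all values are uniformly distributed and $\rho\le 2$ (Theorem~\ref{thm:pooled}).

\subsection{Why is this interesting?}

For a \textbf{market designer}, the results justify simple tariffs in every market covered by Theorem~\ref{thm:upper}. If the tariff is far from the informed optimum in her market, then so is every other robust mechanism. She can protect a constant fraction of $R$ against all intermediaries, but she cannot reliably collect the extra revenue that their size makes possible.

The \textbf{lower bound} needs no description of optimal multi-dimensional mechanisms. Imagine that each intermediary runs a VCG auction among its own clients. Its payment to the seller is then exactly
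\[
\text{(internal VCG charges)}+\text{(sum of the clients' marginal contributions to its utility)}-\text{(its utility)}.
\]
The charges form a truthful mechanism for individual buyers, so they total at most $R$. Now suppose that an intermediary attracts each buyer with probability $a$ and has expected utility $U(a)$. Because it can always shed a client, the last two terms are essentially at most $aU'(a)-U(a)=a^2(U(a)/a)'$. If market shares have density proportional to $a^{-2}$, this expression telescopes. The hard demand structures are thus those in which the intermediaries' sizes follow Zipf's law.

\subsection{Related Work}

Earlier work on intermediated auctions, such as~\cite{FMMP}, fixes the demand structure. The closest work since~\cite{ABGP} is by Liu, Rubinstein, Tas, Weinberg and Zhang~\cite{LRTWZ}, who study one item and one profit-maximizing intermediary. They show that for regular distributions the seller can earn an arbitrarily small fraction of the revenue available \emph{without} the intermediary. This answers the question of~\cite{ABGP} negatively for that benchmark. Their loss comes from double marginalization, and an informed seller suffers it too. Our benchmark is the informed seller, so our loss comes entirely from not knowing the demand structure.

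\subsubsection{Collusion and False Names}

Goldberg and Hartline~\cite{GH} show that truthful individual bids under side payments essentially force posted prices. Mechanisms in which coalitions announce themselves can escape such restrictions~\cite{CM}, and our lower bound allows these announcements. Che and Kim~\cite{CK} give a general method for making Bayesian mechanisms collusion-proof. Our intermediaries know their clients' values and can withdraw on their behalf. Kudva, Dowling and Aswani~\cite{KDA} use side information about who colludes.

Posing as several intermediaries is a form of false-name bidding~\cite{YSM,PMSM}. Alger~\cite{Alger} studies how multiple and joint purchases limit nonlinear pricing. Chawla, Teng and Tzamos~\cite{CTT} bound the revenue from a single buyer who can buy many times. We know of no earlier lower bound against $\Rev(\pi)$ that holds for all mechanisms.

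\subsubsection{Simple Multi-parameter Auctions}

Section~\ref{sec:informed} adapts the marginal-mechanism and core--tail arguments of~\cite{HN,LY,BILW,RW}, with buyers playing the role of items. It also uses VCG with entry fees~\cite{Yao,CDW}. The internal auction resembles the knockout auction of a bidding ring~\cite{GM}.

Without intermediaries, posted prices and two-part tariffs approximate the optimal revenue~\cite{CHMS,ChM,CDW,CZ}. We use the bounds of~\cite{CDW,CZ} as black boxes. The entry fees of Cai and Zhao~\cite{CZ} depend on which items remain, which a coalition can influence. We replace them by fees fixed in advance, using the balanced prices of Feldman, Gravin and Lucier~\cite{FGL}. Our tariff for independent unit-demand values follows the thinning argument of~\cite{CHMS}. Our prices for separable values have the ladder form used in~\cite{ABGP}.

\section{Model}\label{sec:model}

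A \emph{market} has $k$ items and $n$ buyers. Buyer $i$ has a monotone valuation $v_i:2^{[k]}\to\mathbb R_+$ with $v_i(\emptyset)=0$, drawn from a known distribution independently of the other buyers. Put $h_i=v_i([k])$. We assume that the $h_i$ have finite means and are not all almost surely zero. An allocation $x$ gives disjoint bundles $x_i$ to the buyers. The optimal welfare of a set $A$ of buyers is $W(A)=\max_x\sum_{i\in A}v_i(x_i)$.

\begin{definition}[Demand Structure]
A demand structure is a partition $\pi$ of $[n]$. We identify each part $S\in\pi$ with the intermediary whose clients are $S$. A buyer who bids directly is a part of size one.
\end{definition}

\noindent\textbf{Intermediaries' utility functions.}
Intermediary $S$ knows $v_S=(v_i)_{i\in S}$ and maximizes the expectation of $\sum_{i\in S}v_i(x_i)-p_S$, where $p_S$ is its payment. This is the surplus-maximizing intermediary of~\cite{ABGP}. Our impossibility results therefore apply to any wider class of contracts that includes it. With pooled items, the deviations open to $S$ include redistributing the items that its clients receive. With earmarked items they do not.

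\medskip
\noindent\textbf{The seller's problem.}
A \emph{mechanism for $\pi$} maps reported valuations to a random allocation and to payments $p_S\ge0$. It must be Bayesian incentive compatible (BIC) and interim individually rational (IR) for each $S\in\pi$. The supremum of the expected revenue of such mechanisms is $\Rev(\pi)$. We formalize independence of the demand structure as follows.

\begin{definition}[Intermediary-Proof Mechanism]\label{def:ip}
An intermediary-proof mechanism $M$ specifies a mechanism for each reported demand structure, subject to the following condition. For every $\pi$, every $S\in\pi$ and every $v_S$, if the others are truthful, then $S$ cannot raise its expected utility by dividing itself into parts, reporting any valuations for them, and paying the parts' total bill. We write $\Rev(M,\pi)$ for the expected revenue under truthful play.
\end{definition}

This definition covers indirect mechanisms. Let the seller fix any game among $n$ buyer accounts, in which payments are nonnegative and each account may abstain. Each intermediary operates its clients' accounts, using a strategy that depends on $(S,v_S)$. If these strategies form a Bayes--Nash equilibrium for every $\pi$, then the induced direct mechanism is intermediary-proof, because $S$ could have played the strategies of its parts. Dominant-strategy mechanisms are a special case.

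\begin{remark}
The problem requires that intermediaries have some way to misstate their client lists. As observed in~\cite{ABGP}, a seller who knows $n$ and can limit each intermediary to one identity can elicit the demand structure by counting. Theorem~\ref{thm:lower} uses only the mildest misstatement: one client is made to appear as a direct buyer. Its proof also applies if each intermediary has one identity, but buyers may be absent and an intermediary can conceal a client. One then reads ``absent'' for ``direct'', with absent buyers paying nothing.
\end{remark}

\noindent\textbf{Revenue benchmark.}
The best approximation factor in a market is
\[
\alpha^*=\inf_{M}\ \max_\pi\ \frac{\Rev(\pi)}{\Rev(M,\pi)},
\]
where $M$ ranges over intermediary-proof mechanisms. Let $R$ be $\Rev(\pi)$ for the partition into singletons, and put
\[
\Rev^*=\max_\pi\Rev(\pi),\qquad \rho=\Rev^*/R,\qquad \BRev=\sup_t\ t\,\P[W([n])\ge t].
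\]

We use one consequence of the Efron--Stein inequality~\cite[Theorem 3.1]{BLM}.

\begin{fact}\label{fact:es}
Let $Z$ and $Z_1,\dots,Z_r$ be functions of independent variables $X_1,\dots,X_r$, where $Z_i$ does not depend on $X_i$. If $0\le Z-Z_i\le c$ for all $i$, then $\Var Z\le c\,\E\sum_i(Z-Z_i)$.
\end{fact}

\section{The value of knowing the demand structure}\label{sec:informed}

This section bounds the informed seller's revenue from above and below. Everything in this section and the next holds for both pooled and earmarked items.

\subsection{Passing payments through to the buyers}

Fix a mechanism for $\pi$. For $i\in S\in\pi$, let $\bar v_i(v_S)=\E[v_i(x_i)\mid v_S]$ and $\bar p_S(v_S)=\E[p_S\mid v_S]$. The interim utility of $S$ is $u_S=\sum_{i\in S}\bar v_i-\bar p_S\ge0$. It is Lipschitz in $v_S$ by incentive compatibility. Define
\[
u_S^{-i}(v_{S-i})=\inf_{v_i'}u_S(v_i',v_{S-i})\ge 0,\qquad q_i=\bar v_i-(u_S-u_S^{-i}).
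\]
Thus $q_i$ is the value that buyer $i$ receives, less his marginal contribution to the intermediary's utility.

\begin{lemma}\label{lem:pass}
We have $q_i\ge0$ and $\sum_{i\in[n]}\E q_i\le R$. Moreover, for every $S\in\pi$,
\begin{align}
\bar p_S&=\sum_{i\in S}q_i+\sum_{i\in S}(u_S-u_S^{-i})-u_S,\label{eq:identity}\\
\bar p_S&\le q_i+\sum_{i'\in S-i}\bar v_{i'}\qquad\text{for each }i\in S.\label{eq:one}
\end{align}
\end{lemma}

\begin{proof}
Type $(v_i',v_{S-i})$ can report $v_S$ and obtain at least $u_S(v_S)-\bar v_i(v_S)$. Taking the infimum over $v_i'$ gives $q_i\ge0$.

Now let all buyers bid directly. Use the same allocation rule, and charge buyer $i$ the amount $q_i$ evaluated at the reports. Condition on $v_{S-i}$. If $i$ has valuation $v_i$ and reports $v_i'$, his expected utility equals the utility of $S$ when it has type $(v_i,v_{S-i})$ and reports $(v_i',v_{S-i})$, minus $u_S^{-i}(v_{S-i})$. This is maximized at $v_i'=v_i$, where it equals $u_S-u_S^{-i}\ge0$. The new mechanism is therefore BIC and IR, and its revenue $\sum_i\E q_i$ is at most $R$.

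Equation~\eqref{eq:identity} is a rearrangement of the definitions. Inequality~\eqref{eq:one} follows from $\bar v_i-u_S=q_i-u_S^{-i}\le q_i$.
\end{proof}

\subsection{Upper and lower bounds for an informed seller}

Offering the grand bundle at price $t$ to the direct buyers in turn shows that
\begin{equation}\label{eq:max}
t\,\P[\max_i h_i\ge t]\le R\qquad\text{for all }t.
\end{equation}
Fix a threshold $H\ge2R$. Call buyer $i$ \emph{small} if $h_i\le H$ and \emph{large} otherwise. Let $\cS$ be the set of small buyers, and let $\cE$ be the event that all buyers are small. By~\eqref{eq:max} and independence,
\[
\P[\cE]\ge1-\frac RH\ge\frac12,\qquad \delta:=\sum_i\P[h_i>H]\le-\ln\P[\cE]\le\frac{2R}{H}\le1 .
\]
Put $G(A)=\E\,W(A\cap\cS)$ and $G=G([n])$. We can sample a profile conditioned on $\cE$ by redrawing each large valuation until it is small. Hence
\begin{equation}\label{eq:couple}
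G(A)\le\E[W(A)\mid\cE].
\end{equation}

\begin{lemma}\label{lem:core}
\emph{(i)} $\Rev^*\le G+2R$.
\emph{(ii)} In any mechanism for any $\pi$, the expected total payment of intermediaries that have a large client is at most $R+\delta(G+R)$.
\emph{(iii)} $G\le2\BRev+4H$.
\end{lemma}

\begin{proof}
In each $S$, apply~\eqref{eq:one} to a client with the highest $h_i$. This choice depends only on $v_S$, so in expectation we may replace each $\bar v_{i'}$ by $v_{i'}(x_{i'})$. The terms $q_i$ contribute at most $R$. A large buyer $i$ who is not the chosen client has $h_{i'}\ge h_i$ for some $i'\ne i$. By~\eqref{eq:max}, such buyers contribute at most
\[
\sum_i\E\Big[\one\{h_i>H\}\,h_i\,\P[\max_{i'\ne i}h_{i'}\ge h_i\mid h_i]\Big]\le\delta R .
\]
Small buyers contribute at most $\E W(\cS)=G$, which proves (i). In (ii), small buyers count only when some buyer is large. They then contribute at most $\sum_i\E[\one\{h_i>H\}W(\cS-i)]\le\delta G$.

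For (iii), let $Z=W(\cS)$ and $Z_i=W(\cS-i)$. Then $Z-Z_i$ is nonnegative and at most the value of $i$ in an optimal allocation for $\cS$. Fact~\ref{fact:es} gives $\Var Z\le HG$. By Chebyshev's inequality, $\BRev\ge\frac G2\,\P[Z\ge G/2]\ge G/2-2H$.
\end{proof}

The next lemma says that each scale of values adds only $O(R)$ to the welfare.

\begin{lemma}\label{lem:scale}
Let $D(t)=\max_x\sum_i(v_i(x_i)-t)^+$. For $0<c\le H$, we have $\E[D(c)\one_{\cE}]\le R\ln(H/c)$.
\end{lemma}

\begin{proof}
The quantity $D(t)$ is the optimal welfare when serving a buyer costs $t$. Run VCG for this objective among direct buyers, and let $N(t)$ be the number served. Each served buyer pays at least $t$, so $\E N(t)\le R/t$. The function $D$ is piecewise linear, with $D'(t)=-N(t)$ at all but finitely many points. Hence $\E[D(c)-D(H)]\le R\ln(H/c)$. Finally, $D(c)\ge D(H)$ always, and $D(H)=0$ on $\cE$.
\end{proof}

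\begin{proposition}\label{prop:rho}
In every market,
\[
\max\{R,\BRev\}\le\Rev^*\le2\BRev+10R\qquad\text{and}\qquad\rho\le3+2\ln(2\min\{n,k\}).
\]
\end{proposition}

\begin{proof}
The first inequality is immediate. The second is Lemma~\ref{lem:core}(i) and (iii) with $H=2R$. For the third, keep $H=2R$ and let $\kappa=\min\{n,k\}$. At most $\kappa$ buyers are served, so $W([n])\le R+D(R/\kappa)$. Then~\eqref{eq:couple} and Lemma~\ref{lem:scale} give $G\le R+2R\ln(2\kappa)$. Apply Lemma~\ref{lem:core}(i).
\end{proof}

An informed seller does not need a single intermediary to earn a constant fraction of $G$. The next lemma shows that exponentially many, as a function of $G/R$, will do. It uses VCG with entry fees and is proved in Appendix~\ref{app:informed}.

\begin{lemma}\label{lem:informed}
If $A$ is a union of at most $m$ parts of $\pi$, and $0<c\le H$, then
\[
3\,\Rev(\pi)\ \ge\ \tfrac12G(A)-R\ln(H/c)-m\sqrt{c(G+c)} .
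\]
\end{lemma}

\section{The cost of being robust}\label{sec:lower}

We now prove the main theorem. We make no attempt to optimize its constant.

\begin{theorem}\label{thm:lower}
There is a universal constant $C$ with the following property. Every market has a distribution $\mu$ over demand structures such that, for every intermediary-proof mechanism $M$,
\[
\E_{\pi\sim\mu}\Rev(\pi)\ge\frac{\Rev^*}{C}\qquad\text{and}\qquad\E_{\pi\sim\mu}\Rev(M,\pi)\le C\,R .
\]
In particular, $\alpha^*\ge\rho/C^2$.
\end{theorem}

We take $C=2^{25}$. If $\rho<2^{20}$, let $\mu$ be the point mass on the partition into singletons. For the rest of the section, assume $\rho\ge2^{20}$ and set $H=\Rev^*=\rho R$. Then $\delta\le2/\rho$, and Lemma~\ref{lem:core} gives
\begin{equation}\label{eq:params}
H/2\le G\le6H,\qquad R+\delta(G+R)\le14R .
\end{equation}

\subsection{Shedding one client}

Fix an intermediary-proof $M$. For $S\in\pi$, let $U(S,\pi)=\E[u_S\mid S\subseteq\cS]$, computed in the mechanism that $M$ specifies for $\pi$. Put $U(\emptyset,\pi)=0$. Payments are nonnegative and $\P[S\subseteq\cS]\ge1/2$, so
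\begin{equation}\label{eq:total}
U(S,\pi)\ge0,\qquad\sum_{S\in\pi}U(S,\pi)\le2\,\E\sum_{i\in\cS}v_i(x_i)\le2G .
\end{equation}
Let $\pi^i$ be obtained from $\pi$ by making $i$ a singleton. Let $P_i(\pi^i)$ be the expected payment of $i$ under $\pi^i$. Define
\[
\Delta(S,\pi)=\sum_{i\in S}\big(U(S,\pi)-U(S-i,\pi^i)\big)-U(S,\pi).
\]

\begin{lemma}\label{lem:shed}
For every $S\in\pi$,
\[
\E[\bar p_S\mid S\subseteq\cS]\le2\sum_{i\in S}\E q_i+2\sum_{i\in S}P_i(\pi^i)+\Delta(S,\pi).
\]
\end{lemma}

\begin{proof}
Suppose that $|S|\ge2$ and $i\in S$. The intermediary can report $S-i$ truthfully and enter $i$ as a direct buyer, with a report drawn afresh from the distribution of $v_i$. The part $S-i$ then faces exactly the distribution of reports that it would face under $\pi^i$. The bundle that $i$ receives has nonnegative value. Therefore, for every $v_S$,
\[
u_S(v_S)\ \ge\ u_{S-i}(v_{S-i})-\E[p_{\{i\}}\mid v_{S-i}],
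\]
where the right side is computed under $\pi^i$. The right side does not involve $v_i$, so it is also a lower bound on $u_S^{-i}$. Conditioning on an event of probability at least $1/2$ at most doubles an expected payment. Hence
\[
\E[u_S^{-i}\mid S\subseteq\cS]\ge U(S-i,\pi^i)-2P_i(\pi^i).
\]
This also holds when $|S|=1$, since the right side is then at most zero. Now take the conditional expectation of~\eqref{eq:identity}, and use $\E[q_i\mid S\subseteq\cS]\le2\E q_i$.
\end{proof}

\subsection{Random market shares}

Let $a=(a_1,\dots,a_m)$ be positive numbers with sum $|a|\le1/2$. Each buyer independently joins \emph{agency} $\ell$ with probability $a_\ell$, and \emph{goes direct} with probability $1-|a|$. These choices are independent of the valuations. Let $S_\ell$ be the clients of agency $\ell$, and let $\pi$ be the resulting demand structure. Put
\[
U_\ell(a)=\E\,U(S_\ell,\pi),\qquad r(a)=\E\,\Rev(M,\pi).
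\]
Both are polynomials in $a$. We write $\partial_\ell$ for the derivative in $a_\ell$.

\begin{lemma}\label{lem:diff}
If $|a|\le1/2$, then $\displaystyle r(a)\le18R+\sum_{\ell=1}^m a_\ell^2\,\partial_\ell\Big(\frac{U_\ell(a)}{a_\ell}\Big)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}(ii) and~\eqref{eq:params}, parts with a large client pay at most $14R$. For the remaining payments, apply Lemma~\ref{lem:shed} to each agency. For each buyer who goes direct, use $\bar p_{\{i\}}\le q_i$, which follows from~\eqref{eq:one}. By Lemma~\ref{lem:pass}, the terms involving $q_i$ total at most $2R$.

The partition $\pi^i$ does not depend on the choice of buyer $i$. Therefore
\[
\E\sum_\ell\sum_{i\in S_\ell}P_i(\pi^i)=|a|\sum_i\E P_i(\pi^i)\le(1-|a|)\sum_i\E P_i(\pi^i)\le R .
\]
The last step holds because $(1-|a|)\sum_i\E P_i(\pi^i)$ is the expected payment of the buyers who go direct, and $\bar p_{\{i\}}\le q_i$ for each of them. So far we have $r(a)\le18R+\sum_\ell\E\Delta(S_\ell,\pi)$.

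Raising $a_\ell$ moves probability from going direct to joining agency $\ell$. As in the Margulis--Russo formula, the product rule gives
\[
\partial_\ell U_\ell=\sum_i\E\big[U(S_\ell,\pi)-U(S_\ell-i,\pi^i)\ \big|\ i\in S_\ell\big].
\]
Since $\P[i\in S_\ell]=a_\ell$, we obtain $\E\Delta(S_\ell,\pi)=a_\ell\partial_\ell U_\ell-U_\ell=a_\ell^2\,\partial_\ell(U_\ell/a_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The distribution.} Let $m=\lfloor e^{\rho/2048}\rfloor$, so that $\ln m\ge\rho/4096\ge256$. Let $b=1/(16m\ln m)$. Draw $a_1,\dots,a_m$ independently with density $b/t^2$ on $[b,\infty)$.

The sum $\sum_\ell\min\{a_\ell,1\}$ has mean $mb(1+\ln(1/b))\in[\frac1{16},\frac18]$. Its variance is at most $2mb=1/(8\ln m)$. It equals $|a|$ whenever it is less than $1$. Chebyshev's inequality gives
\[
\theta:=\P\big[\,|a|\notin[\tfrac1{32},\tfrac14]\,\big]\le\frac{128}{\ln m}\le\frac12 .
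\]
Let $\mu$ be the law of $\pi$ when $a$ is conditioned on $|a|\in[\frac1{32},\frac14]$.

\emph{The robust seller.} Let $\chi(t)$ equal $1$ for $t\le\frac14$, equal $2-4t$ on $[\frac14,\frac12]$, and vanish for $t\ge\frac12$. In this paragraph, expectations over $a$ are unconditioned. Fix all shares except $a_\ell$. The density of $a_\ell$ cancels the factor $a_\ell^2$, so integration by parts gives
\begin{align*}
\E_{a_\ell}\Big[\chi(|a|)\,a_\ell^2\,\partial_\ell\frac{U_\ell}{a_\ell}\Big]
&=b\int_b^\infty\chi(|a|)\,\partial_\ell\frac{U_\ell}{a_\ell}\,da_\ell\\
&\le-b\int_b^\infty\chi'(|a|)\,\frac{U_\ell}{a_\ell}\,da_\ell
=\E_{a_\ell}\big[-\chi'(|a|)\,a_\ell U_\ell\big].
\end{align*}
We dropped the boundary term at $a_\ell=b$, which is nonpositive by~\eqref{eq:total}. The factor $-\chi'(|a|)$ equals $4$ when $\frac14<|a|<\frac12$, and is zero almost everywhere else. That event has probability at most $\theta$. On it, $\sum_\ell a_\ell U_\ell\le\frac12\cdot2G\le6H$ by~\eqref{eq:total}. Summing over $\ell$ and using Lemma~\ref{lem:diff}, we get
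\[
\E[\chi(|a|)\,r(a)]\le18R+24H\theta .
\]
Revenue is nonnegative, and the event that defines $\mu$ has probability at least $1/2$. Hence
\[
\E_\mu\Rev(M,\pi)\le36R+48H\theta\le36R+48\cdot128\cdot4096\,\frac H\rho\le2^{25}R .
\]

\emph{The informed seller.} Let $A=\bigcup_\ell S_\ell$. Under $\mu$, each buyer belongs to $A$ with probability at least $1/32$, independently of the valuations. Restricting an optimal allocation for $\cS$ to $A$ shows that $\E_\mu G(A)\ge G/32\ge H/64$. Apply Lemma~\ref{lem:informed} with $c=H/m^4$:
\[
3\,\E_\mu\Rev(\pi)\ge\frac H{128}-4R\ln m-\frac{\sqrt7\,H}{m}\ge\frac H{128}-\frac H{512}-\frac H{512}=\frac{\Rev^*}{256}.\qedhere
\]
\end{proof}

\section{The Intermediary-Proof Tariff}\label{sec:upper}

To match Theorem~\ref{thm:lower}, it suffices to earn $\Omega(R)$ under every demand structure.

\begin{definition}[Tariff]
A tariff fixes in advance, possibly at random, a price $P_i(T)\in[0,\infty]$ for each buyer $i$ and bundle $T$, with $P_i(\emptyset)=0$. Intermediaries are served in the order of their lowest-numbered clients. Intermediary $S$ receives disjoint bundles $(T_i)_{i\in S}$ of the remaining items that maximize $\sum_{i\in S}(v_i(T_i)-P_i(T_i))$, and pays their prices. Ties are broken by a rule that uses only its own report and the seller's coins.
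\end{definition}

With earmarked items, every tariff is ex-post IR and intermediary-proof in dominant strategies. Indeed, no report changes what is sold before the turn of $S$. Whatever $S$ obtains by misreporting or splitting was therefore available at that turn, at the same price. The same holds with pooled items if buyers are unit-demand and each may take one item at prices common to all buyers, since redistribution then offers nothing new.

We consider three classes of markets.
\begin{enumerate}
\item[(a)] \emph{Separable values:} $v_i(T)=w_i\max_{j\in T}\eta_j$, with public weights $\eta_1\ge\dots\ge\eta_k\ge0$ and independent scalars $w_i$. This includes identical items.
\item[(b)] \emph{Unit demand over independent items:} $v_i(T)=\max_{j\in T}v_{ij}$, with all $v_{ij}$ independent.
\item[(c)] \emph{XOS over independent items}~\cite{RW,CZ}: $v_i$ is a maximum of nonnegative additive functions, and $v_i(T)$ depends only on $(t_{ij})_{j\in T}$, where the signals $t_{ij}$ are independent.
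\end{enumerate}

\begin{theorem}\label{thm:upper}
There is a universal constant $C'$ such that every market of class (a), (b) or (c) with earmarked items has a tariff that earns at least $R/C'$ under every demand structure. For i.i.d.\ buyers in class (a) or (b), the tariff uses common item prices, and the guarantee also holds with pooled items.
\end{theorem}

For identical items and i.i.d.\ buyers, the tariff is a single per-item price chosen by a coin flip. Theorems~\ref{thm:lower} and~\ref{thm:upper} and Proposition~\ref{prop:rho} give our characterization.

\begin{corollary}\label{cor:main}
In every market covered by Theorem~\ref{thm:upper}, $\alpha^*=\Theta(\rho)=\Theta(1+\BRev/R)$ with universal constants, and a tariff attains this bound.
\end{corollary}

\begin{corollary}
The worst value of $\alpha^*$ over these markets is $\Theta(\log k)$. The lower bound holds for identical items and i.i.d.\ regular values, whether items are pooled or earmarked.
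\end{corollary}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:rho}. For the lower bound we take the example that~\cite{ABGP} use against item pricing: $n=k$ and $F(w)=\frac n{n-1}(1-\frac1w)$ on $[1,n]$. Its virtual value is $w^2/n$, so it is regular. Since $w(1-F(w))\le1$, we have $R\le n$. The sum of the values has mean at least $n\ln n$ and variance at most $n^2$. Cantelli's inequality gives $\BRev\ge n(\ln n-1)/2$. Hence $\rho=\Omega(\log k)$.
\end{proof}

For the proof of Theorem~\ref{thm:upper} we use quantiles. For a value $w\ge0$ of finite mean, let $\psi(y)=\max\{t:\P[w\ge t]\ge y\}$. A price accepted with probability $y>0$ is at most $\psi(y)$. The function $y\psi(y)$, defined as $0$ at $y=0$, is upper semicontinuous on $[0,1]$. We can write $w=\psi(\xi)$ almost surely for a uniform \emph{rank} $\xi\in(0,1]$. The seller draws ranks from their conditional law given the reports, and uses them only to break ties.

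\begin{lemma}\label{lem:cap}
Let $y^*$ maximize $y\psi(y)$ on $[0,z]$, where $z\le1$. If $Y\in[0,1]$ is random and $\E Y\le\kappa z$, then $\E[Y\psi(Y)]\le(1+\kappa)\,y^*\psi(y^*)$.
\end{lemma}

\begin{proof}
The case $z=0$ is trivial. Otherwise $Y\psi(Y)\le y^*\psi(y^*)+Y\psi(z)$, and $z\psi(z)\le y^*\psi(y^*)$.
\end{proof}

\subsection{Separable values}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for class (a)]
Put $d_l=\eta_l-\eta_{l+1}$, with $\eta_{k+1}=0$. Let $R_l$ be the optimal revenue from selling $l$ identical units to direct buyers with values $w_i$. By Myerson's theorem~\cite{Mye}, $R_l$ is the expected sum of the $l$ largest positive parts of the ironed virtual values, and $R=\sum_ld_lR_l$. In particular, $R_l/l$ is nonincreasing.

Let $\omega_{il}$ be the probability that $i$ wins Myerson's $l$-unit auction, with ties broken by a uniformly random order. It is nondecreasing in $l$, and $\sum_i\omega_{il}\le l$. Let $y_{il}>0$ be the largest maximizer of $y\psi_i(y)$ on $[0,(\omega_{il}+1/n)/36]$. It too is nondecreasing in $l$. Given the other values and the order, buyer $i$ faces a fixed price in the auction. Applying Lemma~\ref{lem:cap} to his conditional probability of winning, we get
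\begin{equation}\label{eq:layer}
R_l\le37\sum_iy_{il}\psi_i(y_{il}),\qquad\sum_iy_{il}\le\frac l{18}.
\end{equation}

\emph{The prices.} Choose one of the grids $\{1,4,16,64,\dots\}$ and $\{1,2,8,32,\dots\}$ by a fair coin. Let $g(l)$ be the largest grid point that is at most $l$. Call the grid \emph{good for $l$} if $l/4<g(l)\le(l+1)/2$. For each $l$, at least one of the two grids is good. Put $\tau_{il}=\psi_i(y_{i,g(l)})$. Buyer $i$ may take one item, and item $j$ costs him $\sum_{l\ge j}d_l\tau_{il}$. For i.i.d.\ buyers these prices do not depend on $i$.

Let the index $k+1$ stand for receiving nothing. The \emph{target} of $i$ is the least $l$ with $\xi_i\le y_{i,g(l)}$, or $k+1$ if there is none. His surplus from index $j$ is $\sum_{l\ge j}d_l(w_i-\tau_{il})$, which weakly increases as $j$ moves toward his target. Break ties to minimize the total distance between the clients' indices and their targets. An item that is never sold was available to every intermediary, so the outcome has the following property under any demand structure:
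\begin{quote}
$(*)$ A buyer with target $k+1$ receives nothing. Every item between a buyer's target and the index he receives, ends included, is sold.
\end{quote}

\emph{The revenue.} Fix $i$, $l$ and a grid that is good for $l$. Condition on $\xi_i\le y_{i,g(l)}$, so that the target of $i$ is at most $g(l)\le(l+1)/2$. We claim that $i$ receives an index at most $l$ with probability at least $1/2$.

Suppose he does not. By $(*)$, all items from his target to $l$ are sold to others. Let $[j_1,j_2]$ be the maximal interval of sold items that contains them. By $(*)$ and maximality, everyone who holds an item in this interval has target at most $j_2$. The number of these holders other than $i$ is $l-j_1+1$ if $j_2=l$, and at least $j_2-j_1$ if $j_2>l$. In both cases it is at least $j_2/2$. So, for $t=\lceil j_2/2\rceil$, at least $t$ other buyers have targets at most $\min\{2t,k\}$.

Targets are independent. For fixed $t$, the expected number of buyers with such targets is at most $t/9$ by~\eqref{eq:layer}. The probability of failure is therefore at most
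\[
\sum_{t\ge1}\frac{(t/9)^t}{t!}\le\sum_{t\ge1}\Big(\frac e9\Big)^t<\frac12,
\]
which proves the claim.

The revenue equals $\sum_ld_l\sum_i\tau_{il}\one\{i\text{ receives an index at most }l\}$. When the grid is good for $l$, the claim and~\eqref{eq:layer} show that the inner sum has expectation at least $R_{g(l)}/74\ge R_l/296$. The expected revenue is thus at least $R/592$.
\end{proof}

\subsection{Independent items}

Let $\psi_{ij}$ be the quantile function of $v_i(\{j\})$. Define
\[
\Lambda=\sup\sum_{i,j}\E[Y_{ij}\psi_{ij}(Y_{ij})],
\]
where the supremum is over random variables $Y_{ij}\in[0,1]$ such that the matrix $(\E Y_{ij})$ has all row and column sums at most $1$.

\begin{lemma}\label{lem:unit}
In classes (b) and (c), some tariff that allows one item per buyer earns at least $\Lambda/11$ under every demand structure. For i.i.d.\ buyers its prices can be common to all buyers.
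\end{lemma}

\begin{proof}
Take a feasible $Y$ of value at least $\frac{10}{11}\Lambda$. For i.i.d.\ buyers, first permute its rows uniformly at random, so that the law of $Y_{ij}$ does not depend on $i$. Let $y_{ij}$ be the largest maximizer of $y\psi_{ij}(y)$ on $[0,\E Y_{ij}/4]$. If $y_{ij}>0$, offer item $j$ to buyer $i$ at price $\psi_{ij}(y_{ij})$.

Call the pair $(i,j)$ \emph{active} if its rank is at most $y_{ij}$. Active pairs have nonnegative surplus, and the others have nonpositive surplus. Break ties so as to use only active pairs, and as many as possible. If $(i,j)$ is the only active pair in its row and its column, then $i$ buys $j$. By independence, this has probability at least $y_{ij}(1-\frac14-\frac14)$. The revenue is therefore at least $\frac12\sum_{i,j}y_{ij}\psi_{ij}(y_{ij})$. By Lemma~\ref{lem:cap}, this is at least a tenth of the value of $Y$.
\end{proof}

We use two known bounds for markets without intermediaries.\footnote{Both papers prove their bounds for discrete distributions and pass to continuous ones by discretization. We use only the conclusions stated here. Our own arguments do not depend on discreteness.} In the \emph{copies market}, each pair $(i,j)$ is a separate single-parameter bidder with value $v_i(\{j\})$, and the winners must form a matching.

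\begin{fact}[\cite{CDW}]\label{fact:cdw}
In class (b), $R$ is at most $4$ times the optimal revenue of the copies market.
\end{fact}

\begin{fact}[\cite{CZ}]\label{fact:cz}
In class (c), a mechanism of one of the following two forms earns at least $R/268$. Both visit the buyers in a fixed order.
\begin{enumerate}
\item Buyer $i$ may buy at most one remaining item, at fixed prices $p_{ij}$.
\item Buyer $i$ may pay an entry fee that depends on $i$ and on the set of remaining items. If he does, he buys a favorite bundle of remaining items at fixed common prices $p_j$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for classes (b) and (c)]
In Myerson's auction for the copies market, let $Y_{ij}$ be the probability that $(i,j)$ wins, given the other values. These variables are feasible and show that the auction's revenue is at most $\Lambda$. In class (b), the tariff of Lemma~\ref{lem:unit} therefore earns at least $R/44$.

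In class (c), a mechanism of the first form in Fact~\ref{fact:cz} earns at most $\Lambda$: take $Y_{ij}$ to be the probability that $i$ buys $j$. For a mechanism of the second form, let $\Phi$ be its expected revenue from fees and $\Psi$ its expected revenue from item prices. Lemmas~\ref{lem:fees} and~\ref{lem:items} in Appendix~\ref{app:xos} give tariffs that earn at least $\Phi/32$ and at least $\Psi/32-\Lambda$, respectively, under every demand structure. A uniformly random choice among these two tariffs and that of Lemma~\ref{lem:unit} earns $\Omega(\Lambda+\Phi+\Psi)$. By Fact~\ref{fact:cz}, this is $\Omega(R)$.
\end{proof}

\section{Pooling items among non-identical buyers}\label{sec:pooled}

Theorem~\ref{thm:upper} handles non-identical buyers through personalized prices, which an intermediary can undercut if items are pooled. We show that no other mechanism avoids this difficulty.

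\begin{theorem}\label{thm:pooled}
There are markets with arbitrarily large $k$, identical pooled items and unit-demand buyers with independent uniformly distributed values, in which $\rho\le2$ and $\alpha^*=\Omega(\log k/\log\log k)$.
\end{theorem}

\begin{proof}
Fix an integer $L\ge2$, and put $\beta=2L$ and $K=L^3$. For $\ell\in[L]$, class $\ell$ has $K+\sum_{t\le\ell}(K\beta^t+K)$ buyers, with values uniform on $[0,\beta^{-\ell}]$. Let $k=n$. Then $k=L^{O(L)}$, so it suffices to prove $\alpha^*=\Omega(L)$. Charging each direct buyer half of his highest possible value extracts half of the welfare, so $\rho\le2$.

An \emph{$\ell$-chain} is an intermediary with one client from each of the classes $\ell,\dots,L$. Draw $N_1,\dots,N_L$ independently, with $N_\ell$ uniform on $\{K\beta^\ell+1,\dots,K\beta^\ell+K\}$. Form $N_\ell$ disjoint $\ell$-chains for each $\ell$, uniformly at random, and let the remaining buyers bid directly. Class $\ell$ has between $K$ and $(\ell+1)K$ remaining buyers. An informed seller can offer each $\ell$-chain one item at price $\beta^{-\ell}/2$, so $\Rev(\pi)\ge KL/4$.

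Fix an intermediary-proof mechanism. Given the counts $N$, let $u_\ell(N)$ and $p_\ell(N)$ be $\beta^\ell$ times the expected utility and payment of a random $\ell$-chain. Both are nonnegative. Their sum is at most $2$, since the chain's total value is at most $2\beta^{-\ell}$.

For $\ell<L$, consider the following deviation by an $\ell$-chain with clients $i_\ell,\dots,i_L$ and values $w_\ell,\dots,w_L$. It enters $i_\ell$ as a direct buyer, with a fresh report uniform on $[0,\beta^{-\ell}/L]$. It presents the others as an $(\ell+1)$-chain, reporting $w_t/\beta$ for $i_{t+1}$. It then gives $i_t$ whatever is allocated to $i_{t+1}$. The value it obtains is $\beta$ times the reported value obtained by the shorter chain.

The reported structure is uniformly random with counts $N'=N-e_\ell+e_{\ell+1}$. Within it, the shorter chain is a uniformly random $(\ell+1)$-chain. Independently, $i_\ell$ is uniformly random among the at least $K$ direct buyers of class $\ell$. Forget which of them he is. The law of the reports is then the truthful law for $N'$, reweighted by the density
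\[
Q=L\cdot\big(\text{fraction of direct class-$\ell$ buyers who report at most }\beta^{-\ell}/L\big).
\]
We have $Q\le L=\beta/2$, and under the truthful law $\E|Q-1|\le\sqrt{L/K}=1/L$.

Measure all amounts in units of $\beta^{-\ell}$. The deviator's expected value is at least $u_{\ell+1}(N')+p_{\ell+1}(N')-2/L$. The shorter chain pays at most $p_{\ell+1}(N')/2$ in expectation. By interim IR, $i_\ell$ pays at most $1/L$. The deviation is not profitable, so
\[
u_\ell(N)\ge u_{\ell+1}(N')+\tfrac12p_{\ell+1}(N')-3/L .
\]
The laws of $N$ and $N'$ are within total variation distance $2/K$, and $4/K\le1/L$. Hence
\[
\E u_\ell(N)\ge\E u_{\ell+1}(N)+\tfrac12\E p_{\ell+1}(N)-4/L .
\]
Summing over $\ell<L$ gives $\sum_{\ell\ge2}\E p_\ell(N)\le12$, and so $\sum_\ell\E p_\ell(N)\le14$. Since $N_\ell\le2K\beta^\ell$, the chains pay at most $28K$. The remaining buyers pay at most $K\sum_\ell(\ell+1)4^{-\ell}\le K$. Therefore $\alpha^*\ge L/116$.
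\end{proof}

\section{Open problems}

\noindent\textbf{Complements and correlated items:} Theorem~\ref{thm:lower} allows arbitrary valuations, but Theorem~\ref{thm:upper} does not. With earmarked items, is $\alpha^*=O(\rho)$ in every market?

\medskip
\noindent\textbf{Pooled items and non-identical buyers:} Theorem~\ref{thm:pooled} shows that $\rho$ does not determine $\alpha^*$ here. We do not know which parameter does.

\medskip
\noindent\textbf{Constants and contracts:} Our constants are large, and the sharp coefficient of $\ln k$ for regular distributions is unknown. Our tariffs also assume surplus-maximizing intermediaries. An analogue of Corollary~\ref{cor:main} for a seller who is also uncertain about the intermediaries' contracts remains open.

\appendix

\section{Missing proof from Section~\ref{sec:informed}}\label{app:informed}

\begin{proof}[Proof of Lemma~\ref{lem:informed}]
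Sell only to the intermediaries $S\subseteq A$. In this proof, $W(\cdot)$ denotes the optimal welfare of a profile of valuations for the buyers in $A$. We compare two mechanisms.

The first is VCG among these intermediaries. Let $x^*$ be its allocation, $t_S$ the payment of $S$, and $V=\E\sum_St_S$ its revenue. The interim utility of $S$ is
\[
g_S(v_S)=\E_{v_{-S}}\big[W(v_S,v_{-S})-W(0,v_{-S})\big].
\]
The second mechanism computes the same outcome and adds a fixed fee $f_S$. If the report of $S$ has $g_S<f_S$, then $S$ instead receives nothing and pays nothing, and the others' outcomes are unchanged. Truthful reporting gives $S$ the utility $(g_S(v_S)-f_S)^+$. No other report gives more, with or without redistribution, so this mechanism is BIC and IR.

To choose the fees, put $v_i^c=\min\{v_i,c\}$ and $Z_S=g_S(v_S^c)\le g_S(v_S)$. Evaluating the profile $(v_S^c,v_{-S})$ at $x^*$ gives
\[
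W(v_S^c,v_{-S})-W(0,v_{-S})\ge\sum_{i\in S}v_i^c(x_i^*)-t_S .
\]
Also $\sum_{i\in A}v_i^c(x_i^*)\ge(W(v)-D(c))\one_\cE$. By~\eqref{eq:couple} and Lemma~\ref{lem:scale},
\begin{equation}\label{eq:mean}
V+\sum_S\E Z_S\ge\tfrac12G(A)-R\ln(H/c).
\end{equation}

Replacing one valuation $v_i^c$, $i\in S$, by zero lowers $W(v_S^c,v_{-S})$ by at most the capped value of $i$ in an optimal allocation. Each such decrease is at most $c$. Their sum over $i\in S$ is at most $\max_x\sum_{i\in S}v_i^c(x_i)$, whose expectation is at most $G+c\delta\le G+c$. Both bounds survive averaging over $v_{-S}$. Fact~\ref{fact:es} therefore gives $\Var Z_S\le\sigma^2$, where $\sigma=\sqrt{c(G+c)}$.

Set $f_S=(\E Z_S-\sigma)^+$. By Cantelli's inequality, $S$ pays this fee with probability at least $1/2$. Thus $2\Rev(\pi)\ge\sum_S\E Z_S-m\sigma$. Add $\Rev(\pi)\ge V$ and apply~\eqref{eq:mean}.
\end{proof}

\section{Missing proofs from Section~\ref{sec:upper}}\label{app:xos}

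Fix a market of class (c) and a mechanism of the second form in Fact~\ref{fact:cz}, which we call the \emph{reference mechanism}. Let $c_i$ be the fee that it quotes to buyer $i$. This fee depends only on earlier buyers, so it is independent of $v_i$. Let $T_i$ be the bundle that $i$ buys, and put $z_{ij}=\P[j\in T_i]$. Then $\sum_iz_{ij}\le1$ and $\Psi=\sum_{i,j}p_jz_{ij}$. For a vector such as $p$, we write $p(T)=\sum_{j\in T}p_j$.

Both tariffs below have the same form. Each buyer is independently \emph{barred} with probability $1/2$, and then can buy nothing. Otherwise a nonempty bundle $T$ costs him $f_i+p'(T)$. The item prices $p'$ are fixed. The fees $f_i$ are independent of each other, of the barring and of the valuations. Ties are broken by a fixed order on assignments. Fix any demand structure. Let $s_j$ be the probability that item $j$ is sold, and let $I=\sum_js_jp'_j$ be the expected revenue from item prices.

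\begin{lemma}\label{lem:left}
Let $L_i$ be the set of items that would remain unsold if $i$ were barred and everything else were unchanged.
\begin{enumerate}
\item $L_i$ is independent of $v_i$, $f_i$ and the barring of $i$, and $\P[j\notin L_i]\le2s_j$.
\item If $i$ is not barred and $v_i(T)-p'(T)>f_i$ for some $T\subseteq L_i$, then the fee $f_i$ is paid.
\end{enumerate}
\end{lemma}

\begin{proof}
The independence holds by definition. When $i$ is barred, $L_i$ is the actual set of unsold items, which gives the probability bound.

For the second part, suppose that $i$ receives nothing. The assignment chosen for his intermediary would then also be chosen if he were barred. The two runs coincide, so $L_i$ remains unsold. But giving $T$ to $i$ would have strictly raised the intermediary's surplus, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fees}
Some tariff earns at least $\Phi/32$ under every demand structure.
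\end{lemma}

\begin{proof}
If $i$ enters the reference mechanism, then $v_i(T_i)\ge c_i$. Since $v_i$ is XOS, there is a nonnegative vector $\gamma_i$ supported on $T_i$, with $\gamma_i(T_i)=c_i$ and $\gamma_i(T)\le v_i(T)$ for all $T$. If $i$ does not enter, put $\gamma_i=0$. Thus $\Phi=\sum_{i,j}\E\gamma_{ij}$.

Set $p'_j=\frac14\sum_i\E\gamma_{ij}$, and draw $f_i$ with the law of $c_i/2$. Because $c_i$ is independent of $v_i$, we can take $(v_i,2f_i,T_i,\gamma_i)$ to have the same law as $(v_i,c_i,T_i,\gamma_i)$ in the reference mechanism, independently across buyers.

Let $X_i=\gamma_i(T_i\setminus L_i)+p'(T_i)$. The bundle $T=T_i\cap L_i$ has $v_i(T)-p'(T)\ge\gamma_i(T_i)-X_i$. If $X_i<\gamma_i(T_i)/2$, then $\gamma_i(T_i)=2f_i$ and this surplus exceeds $f_i$. By Lemma~\ref{lem:left}, an unbarred buyer therefore always pays at least $\gamma_i(T_i)/2-X_i$ in fees. Moreover,
\[
\sum_i\E X_i\le\sum_j2s_j\sum_i\E\gamma_{ij}+\sum_jp'_j=8I+\Phi/4 .
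\]
The expected fees are thus at least $\frac12(\Phi/2-8I-\Phi/4)=\Phi/8-4I$. Hence the fees and $I$ together are at least $\Phi/32$.
\end{proof}

\begin{lemma}\label{lem:items}
Some tariff earns at least $\Psi/32-\Lambda$ under every demand structure.
\end{lemma}

\begin{proof}
Let $\Psi_i=\sum_jp_jz_{ij}$. Set $p'=p/2$ and $f_i=\Psi_i/8$.

Call a bundle $T$ \emph{supported} for $i$ if $v_i(T')\ge p(T')$ for all $T'\subseteq T$. Subsets of supported bundles are supported. The bundle $T_i$ is supported, since subadditivity and its optimality give $v_i(T')\ge v_i(T_i)-v_i(T_i\setminus T')\ge p(T')$.

Call item $j$ \emph{heavy} for $i$ if $p_j>\Psi_i/16$, and \emph{light} otherwise. Let $\Psi^{\mathrm h}$ be the sum of $p_jz_{ij}$ over heavy pairs. For each $i$, the $z_{ij}$ of heavy items sum to at most $16$. Hence the choice $Y_{ij}=z_{ij}/16$ for heavy pairs, and $0$ otherwise, is feasible for $\Lambda$. Since $\P[v_i(\{j\})\ge p_j]\ge z_{ij}$, it shows that $\Psi^{\mathrm h}\le16\Lambda$.

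Fix $i$ with $\Psi_i>0$, and condition on $L_i$. Let $Z$ be the maximum of $p(T)$ over supported bundles $T\subseteq L_i$ of light items. Let $X_i$ be the sum of $p_jz_{ij}$ over items that are heavy or outside $L_i$. Restricting $T_i$ to the light items of $L_i$ shows that $\E Z\ge\Psi_i-X_i$.

Let $Z_j$ be the same maximum with item $j$ excluded. It does not depend on $t_{ij}$. The difference $Z-Z_j$ is at most $p_j\le\Psi_i/16$ for $j$ in a fixed maximizing bundle, and is zero for all other $j$. Fact~\ref{fact:es} gives $\Var Z\le\Psi_i\,\E Z/16$. If $X_i\le\Psi_i/2$, Chebyshev's inequality shows that $Z>\E Z/2\ge\Psi_i/4$ with probability at least $1/2$. In that case a maximizing bundle has $v_i(T)-p'(T)\ge Z/2>f_i$. By Lemma~\ref{lem:left}, the expected fee paid for $i$ is at least
\[
\frac{\Psi_i}8\cdot\frac14\cdot\P[X_i\le\Psi_i/2]\ge\frac{\Psi_i-2\E X_i}{32}.
\]
This bound is trivial when $\Psi_i=0$. Finally,
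\[
\sum_i\E X_i\le\Psi^{\mathrm h}+2\sum_js_jp_j\le16\Lambda+4I .
\]
The expected fees are therefore at least $\Psi/32-\Lambda-I/4$. Adding $I$ proves the lemma.
\end{proof}

\end{document}
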